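\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\newenvironment{num}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}}{\end{enumerate}}

\newcommand{\Int}{\mathbb Z}
\newcommand{\Nat}{\mathbb N}
\newcommand{\real}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Wfin}{W_{\mathrm{fin}}}
\newcommand{\Winf}{W_{\mathrm{inf}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On complete group topologies\\ on Coxeter groups and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

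\begin{abstract}
We determine which Coxeter groups admit a Polish group topology, and show that no uncountable Artin group is an abstract quotient of a Polish group. The main step is an automatic continuity theorem, valid in arbitrary rank: every epimorphism from a completely metrizable or locally compact group onto a Coxeter group without finite irreducible components is continuous.
\end{abstract}

\maketitle

\section*{Introduction}

A classical theorem of Dudley \cite{Dud} states that every homomorphism from a completely metrizable or locally compact group to a discrete free or free abelian group is continuous. In particular, an uncountable Polish group is neither free nor free abelian (see also \cite{Sh1}, \cite{Sh2} and \cite{So}, which address questions of Evans and of Becker and Kechris). Paolini and Shelah took up the corresponding problem for Artin and Coxeter groups and solved it in the right-angled case. They showed that no uncountable right-angled Artin group is Polish \cite{PS1}, and they determined the right-angled Coxeter groups which are \cite{PS2}. As far as we know, the general case has remained open.

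Here we solve the problem for all Coxeter groups and all Artin groups, by proving an automatic continuity theorem for Coxeter groups of arbitrary rank. In finite rank, results of this kind are known. Homomorphisms from locally compact groups were studied in \cite{KV} and \cite{KMV}, and Paris and Varghese \cite{PV} showed that all epimorphisms from locally compact groups onto a finite rank Coxeter group are continuous iff it has no finite irreducible component. Completely metrizable domains are treated, for acylindrically hyperbolic targets, in \cite{BC}.

To state the results, let $(W,S)$ be a Coxeter system, with $S$ of any cardinality. Write $W=\Wfin\times\Winf$, where $\Wfin$ (resp., $\Winf$) is the restricted direct product of the finite (resp., infinite) irreducible components. The centre $Z(W)$ is an elementary abelian $2$-group contained in $\Wfin$. The Artin group of $(W,S)$ is the group generated by a copy of $S$ subject to the braid relations alone.

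All topological groups are Hausdorff, and homomorphisms are not assumed continuous. A topological group is \v Cech-complete if it is a $G_\delta$ subset of a compact Hausdorff space. This class contains the completely metrizable groups and the locally compact groups. A Polish group is a separable, completely metrizable group.

\begin{maintheorem}\label{main}
Let $(W,S)$ be a Coxeter system of arbitrary rank.
\begin{num}
\item If $\varphi\colon G\to W$ is a surjective homomorphism from a \v Cech-complete group, then $\varphi^{-1}(\Wfin)$ is open in $G$. All such $\varphi$ are continuous, for the discrete topology on $W$, iff $\Wfin=1$.
\item The centre $Z(W)$ is open in every \v Cech-complete group topology on $W$.
\item $W$ has a non-discrete \v Cech-complete group topology iff $|Z(W)|\geq 2^{\aleph_0}$. In that case it has one which is both locally compact and completely metrizable.
\item Suppose $S$ is uncountable. Then $W$ has a Polish group topology iff $|S|=2^{\aleph_0}$ and all but countably many elements of $S$ are central in $W$. In that case $W$ is isomorphic to the automorphism group of a countable structure.
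\item If $S$ is uncountable, no Polish group has a homomorphism onto the Artin group of $(W,S)$. In particular, no uncountable Artin group is Polish.
\end{num}
\end{maintheorem}

Like the proofs in \cite{Dud}, \cite{Sh2} and \cite{PS2}, ours exhibits infinite systems of equations which must be solvable in $G$ but cannot be solvable in $W$. Those papers use equations $x_n=g_nx_{n+1}^{k_n}$ and the fact that suitable powers do not decrease the length or the support of an element. This is not available for general Coxeter groups, which may have elements of every finite order. Nor can one pass to torsion-free subgroups of finite index or retract onto parabolic subgroups, since $W$ may contain the infinite alternating group. We follow instead the conjugates of a single reflection, and choose the equations so that torsion in the unknowns cannot interfere.

The paper has three sections. Section 1 contains the required facts about root systems. Their main feature is that they hold uniformly for all reflections of $W$, although neither the rank nor the entries of the Coxeter matrix are bounded. Section 2 gives two lemmas on \v Cech-complete groups. The two are combined in Section 3 to prove Theorem \ref{main}. An appendix supplies an interpolation lemma for alternating groups, needed only for the locally finite Coxeter groups of infinite rank.

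\section{Root systems}

\subsection{}\label{ss:setup}
We use \cite{Bou} and \cite{BB} as general references. Let $l$ be the length function of $(W,S)$, let $T$ be its set of reflections, and let $m_{s,t}$ be the order of $st$ for $s,t\in S$. The group $W$ acts faithfully on the real vector space $V$ with basis $\Pi=\{\alpha_s\mid s\in S\}$, preserving the symmetric form given by $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{s,t})$. Let $\Phi=W\Pi=\Phi_+\cup-\Phi_+$ be the root system, and write $s_\beta\in T$ for the reflection $v\mapsto v-2B(v,\beta)\beta$ in a root $\beta$. For $K\subseteq S$, the symbols $W_K$, $V_K$, $\Pi_K$ and $\Phi_K$ have their usual meanings, and $K$ is called connected if its Coxeter graph is connected.

For $w\in W$, the inversion set
\[N(w)=\{\beta\in\Phi_+\mid w^{-1}\beta\in-\Phi_+\}\]
has $l(w)$ elements and determines $w$. For $\beta\in\Phi$ we define the halfspace $H(\beta)=\{w\in W\mid w^{-1}\beta\in\Phi_+\}$. Its complement is $H(-\beta)$.

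Let $\hgt\colon V\to\real$ be the linear form equal to $1$ on $\Pi$. For $t=s_\beta$ with $\beta\in\Phi_+$, set $\hgt(t)=\hgt(\beta)$. Since $|B|\leq1$ on $\Pi\times\Pi$, we have $1=B(\beta,\beta)\leq\hgt(\beta)^2$ and $|B(\alpha_s,\beta)|\leq\hgt(\beta)$. Hence
\begin{equation}\label{eq:ht}
\hgt(t)\geq1,\qquad \hgt(wtw^{-1})\geq3^{-l(w)}\hgt(t)\qquad(t\in T,\ w\in W).
\end{equation}

\subsection{}\label{ss:facts}
We recall three further facts.
\begin{num}
\item For roots $\beta\neq\pm\gamma$, the product $s_\beta s_\gamma$ has finite order iff $|B(\beta,\gamma)|<1$ \cite[Proposition 4.5.4]{BB}. In that case it is a rotation of the positive definite plane $\real\beta+\real\gamma$, it fixes the orthogonal complement pointwise, and $2B(\beta,\gamma)=\zeta+\zeta^{-1}$ for a root of unity $\zeta\neq\pm1$.
\item Let $W'$ be generated by the reflections in finitely many roots, and let $U$ be the span of those roots. Then the image of $W'$ in $\GL(U)$ is discrete. Indeed, by \cite{Deo} or \cite{Dy1}, $W'$ has a finite canonical set of simple roots $\Delta\subseteq\Phi_+\cap U$, and $1$ is the only element $w\in W'$ with $w\Delta\subseteq\Phi_+$. The last condition is open, as it says that $\hgt$ is positive on $w\Delta$.
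\item If $K\subseteq S$ is connected, $W_K$ is infinite and $w\in W$ centralizes $K$, then $w$ fixes $V_K$ pointwise. Indeed, $w\alpha_s=\pm\alpha_s$ for $s\in K$, and the sign is independent of $s$ since $w$ preserves $B$ and $K$ is connected. It is $+$ because $N(w)$ is finite.
\end{num}

\subsection{}\label{ss:pencil}
Let $s,t\in T$ be such that $ts$ has infinite order. The \emph{pencil} of $(s,t)$ is the sequence of reflections
\[p_j=(ts)^js\qquad(j\in\Int).\]
Thus $p_0=s$, $p_1=t$, and $p_ip_j$ has infinite order for $i\neq j$. Choose roots $\beta_0$ of $s$ and $\beta_1$ of $t$ with $\lambda:=2B(\beta_0,\beta_1)\geq2$, and define $\beta_j$ for all $j\in\Int$ by
\begin{equation}\label{eq:rec}
\beta_{j+1}+\beta_{j-1}=\lambda\beta_j.
\end{equation}
By induction, $\beta_j$ is a root of $p_j$ and $p_j\beta_i=-\beta_{2j-i}$. For $i<j<k$ one has
\begin{equation}\label{eq:between}
\beta_j=a\beta_i+b\beta_k\quad\text{with } a,b>0,\ a+b\leq1.
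\end{equation}
In fact, if $\lambda=2\cosh\theta$, then $a=\sinh((k-j)\theta)/\sinh((k-i)\theta)$ and $b=\sinh((j-i)\theta)/\sinh((k-i)\theta)$, to be read as limits if $\theta=0$.

The next lemma is part of the standard theory of dominance \cite{BH}.

\begin{lemma}\label{ss:half}
\begin{num}
\item In the notation of \textup{\ref{ss:pencil}}, for each $w\in W$ the sequence $(\hgt(w^{-1}\beta_j))_{j\in\Int}$ changes sign exactly once, in a direction independent of $w$. In particular, the sequence of halfspaces $H(\beta_j)$ is monotone.
\item For roots $\beta\neq\pm\gamma$, the product $s_\beta s_\gamma$ has finite order iff all four sets $H(\pm\beta)\cap H(\pm\gamma)$ are non-empty.
\end{num}
\end{lemma}

\begin{proof}
By \eqref{eq:between}, the sign changes at most once. If it did not change, then $w^{-1}p_0w$, which sends $w^{-1}\beta_j$ to $-w^{-1}\beta_{-j}$, would have infinitely many inversions. The direction of the change is the same for $w$ as for $1$ since $N(w)$ is finite. This proves (a), and also shows that one of the four sets in (b) is empty if $s_\beta s_\gamma$ has infinite order.

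If the order is finite, the dihedral group $\langle s_\beta,s_\gamma\rangle$ acts transitively on its chambers in the dual of the plane $\real\beta+\real\gamma$. The restriction of $\hgt$ lies in an open chamber, so its orbit realizes all four pairs of signs on $(\beta,\gamma)$.
\end{proof}

A result of the following kind, with a better constant, is due to Caprace \cite{Cap}. We only need the constant to be independent of $(W,S)$, and we include a short proof.

\begin{lemma}\label{ss:cross}
Let $(p_j)$ be a pencil and let $r\in T$. Suppose that $rp_i$ and $rp_k$ have finite order, where $k-i\geq85$. Then $(rp_j)^{12}=1$ for all $j\in\Int$.
\end{lemma}

\begin{proof}
Let $\delta$ be a root of $r$. The hypothesis implies that $r$ does not belong to the pencil. By \ref{ss:facts}(a) and \eqref{eq:between},
\[|B(\delta,\beta_j)|<1\qquad(i\leq j\leq k).\]
The plane $\real\delta+\real\beta_i$ is positive definite and the plane $\real\beta_0+\real\beta_1$ is not. So $U=\real\beta_0+\real\beta_1+\real\delta$ has dimension $3$, and $B|_U$ is either positive semidefinite with one-dimensional radical, or of signature $(2,1)$. Let $\Gamma$ be the image of $\langle p_0,p_1,r\rangle$ in $\GL(U)$. It is discrete by \ref{ss:facts}(b).

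In the semidefinite case, $\lambda=2$, the vector $\nu=\beta_1-\beta_0$ spans the radical, and $\beta_j=\beta_0+j\nu$. Thus $|B(\delta,\beta_j)|<1$ for all $j$. The group $\Gamma$ acts faithfully and discretely by isometries on the Euclidean plane $\{f\in U^*\mid f(\nu)=1\}$. There $p_1p_0$ acts as a non-trivial translation and $rp_j$ as a rotation. By the crystallographic restriction, this rotation has order $2$, $3$, $4$ or $6$. By \ref{ss:facts}(a), this is also the order of $rp_j$ in $W$.

In the other case, $\Gamma$ acts as a discrete reflection group on the hyperbolic plane attached to $U$. Let $L$ be the mirror of $r$ and $L_j$ that of $p_j$. The lines $L_j$ are the successive mirrors of an infinite dihedral group, so they are pairwise disjoint and each separates the earlier ones from the later ones. The line $L$ meets $L_j$ for $i\leq j\leq k$.

Fix $j$ with $i+42\leq j\leq k-42$, and suppose $B(\delta,\beta_j)\neq0$. Then $L$ and $L'=p_jL$ are distinct lines through the point $L\cap L_j$. Both meet $L_{j+m}$ for $1\leq m\leq42$, since $p_jL_{j-m}=L_{j+m}$. The triangles bounded by $L$, $L'$ and $L_{j+m}$, for $m=1,\ldots,42$, form a strictly increasing sequence, and each is a union of closed chambers of $\Gamma$. Such a chamber is a compact polygon whose angles are submultiples of $\pi$, so its area is at least $\pi/42$ by the Gauss--Bonnet formula. The last triangle therefore has area at least $\pi$, which is impossible.

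Hence $B(\delta,\beta_j)=0$ for $j=i+42$ and $j=i+43$. By \eqref{eq:rec} this holds for all $j$, and so $(rp_j)^2=1$ for all $j$.
\end{proof}

\begin{lemma}\label{ss:far}
Let $s\in S$ and $t\in T$, with $ts$ of infinite order, and let $(p_j)$ be the pencil of $(s,t)$.
\begin{num}
\item $\hgt(p_q)\geq\frac q2\hgt(t)$ for all $q\geq1$.
\item If $h\in T$, $hs$ has infinite order and $q\geq l(h)+86$, then $hp_q$ has infinite order.
\end{num}
\end{lemma}

\begin{proof}
Take $\beta_1\in\Phi_+$ and $\beta_0=\pm\alpha_s$ in \ref{ss:pencil}. Since $\beta_1\neq\alpha_s$, the root $s\beta_1=-\beta_{-1}$ is positive. By \ref{ss:half}(a), $\beta_j\in\Phi_+$ for all $j\geq1$, and the halfspaces $H(\beta_j)$ increase with $j$.

Put $d_j=\hgt(\beta_{j+1})-\hgt(\beta_j)$. By \eqref{eq:rec}, $d_j-d_{j-1}=(\lambda-2)\hgt(\beta_j)\geq0$ for $j\geq1$. Also $d_0\geq\frac12\hgt(\beta_1)$. This is clear if $\beta_0=-\alpha_s$, and if $\beta_0=\alpha_s$ it holds because positivity of $s\beta_1=\beta_1-\lambda\alpha_s$ gives $\hgt(\beta_1)>2$. Thus $\hgt(\beta_q)\geq\hgt(\beta_1)+(q-1)d_0$, which gives (a).

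For (b), let $\delta$ be the positive root of $h$ and put $i=l(h)+1$. The integers $j\geq1$ with $\beta_j\in N(h)$ form an initial segment, of length at most $l(h)$. So $1$ and $h$ both lie in $H(\beta_i)\subseteq H(\beta_q)$. As $1\in H(\delta)$ and $h\in H(-\delta)$, it follows that $H(\beta_i)$ meets both $H(\delta)$ and $H(-\delta)$, and that $\delta\neq\pm\beta_i,\pm\beta_q$.

Suppose $hp_q$ has finite order. By \ref{ss:half}(b), $H(-\beta_q)$ meets both $H(\delta)$ and $H(-\delta)$, and hence so does the larger set $H(-\beta_i)$. By \ref{ss:half}(b) again, $hp_i$ has finite order. Since $q-i\geq85$, \ref{ss:cross} shows that $hp_0=hs$ has finite order, a contradiction.
\end{proof}

The following proposition provides the equations to be used in Section 3. The essential point is that $k$ does not depend on $t$.

\begin{proposition}\label{ss:theta}
Let $s\in S$ and $r\in T$, with $rs$ of infinite order, and put $a=(sr)^{43}$. There is an integer $k\geq1$ such that the map
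\[\Theta\colon T\to T,\qquad\Theta(t)=\bigl(a(ts)^k\bigr)\,s\,\bigl(a(ts)^k\bigr)^{-1}\]
has the following properties for all $t\in T$.
\begin{num}
\item If $ts$ has infinite order, then so does $\Theta(t)s$, and $\hgt(\Theta(t))\geq2\hgt(t)$.
\item If $(ts)^{12}=1$, then $\Theta(t)s$ has infinite order.
\item In all cases, the order of $\Theta(t)s$ is infinite or divides $12$.
\end{num}
\end{proposition}

\begin{proof}
Put $h=a^{-1}sa=(rs)^{86}s$. Then $s$ and $h$ are the terms of index $0$ and $86$ in the pencil of $(s,r)$, so $hs$ has infinite order. Choose a multiple $k$ of $6$ with $2k\geq l(h)+86$ and $k\geq2\cdot3^{l(a)}$. For $t\in T$, put $t'=(ts)^{2k}s$. Then $\Theta(t)=at'a^{-1}$, and $\Theta(t)s$ is conjugate to $t'h$.

In case (a), $t'$ is the term of index $2k$ in the pencil of $(s,t)$, so (a) follows from \ref{ss:far} and \eqref{eq:ht}. In case (b), $t'=s$, so $t'h$ has infinite order. For (c), we may assume by (a) that $ts$, and hence $t's$, has finite order. If $t'h$ also has finite order, then $(t'h)^{12}=1$ by \ref{ss:cross} applied to the pencil of $(s,r)$.
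\end{proof}

\subsection{}\label{ss:types}
Call a finite connected subset $K$ of $S$ \emph{indefinite} if $B$ is not positive semidefinite on $V_K$, that is, if $W_K$ is neither finite nor affine. Every proper standard parabolic subgroup of an irreducible affine Coxeter group is finite. Hence an irreducible Coxeter system with $W$ infinite is of one of three kinds:
\begin{num}
\item every element of $S$ lies in an indefinite subset;
\item $(W,S)$ is affine, of finite rank;
\item $S$ is infinite and $W_K$ is finite for every finite $K\subseteq S$.
\end{num}
By the classification of finite Coxeter groups, the systems in (c) are those of types $A_\infty$, $A_{\infty,\infty}$, $B_\infty$ and $D_\infty$ (see \cite[\S3]{Dy2}). In the first two types, $W$ is isomorphic to the group $\FSym(\Nat)$ of finitely supported permutations of $\Nat=\{0,1,\ldots\}$. In type $B_\infty$ (resp., $D_\infty$), $W\cong E\rtimes\FSym(\Nat)$, where $E$ is the group of finite subsets (resp., finite subsets of even size) of $\Nat$ under symmetric difference.

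\begin{lemma}\label{ss:unbounded}
If $K$ is indefinite and $\alpha\in\Pi_K$, then $B(\alpha,\Phi_K)$ is unbounded.
\end{lemma}

\begin{proof}
The vectors $v\in V_K$ with $B(v,\Phi_K)$ bounded form a $W_K$-stable subspace. Suppose it contains $\alpha$. If it contains $\alpha_s$, and $t\in K$ is adjacent to $s$, then it contains $t\alpha_s-\alpha_s$ and hence $\alpha_t$. So it is all of $V_K$. It follows that $W_K$ has bounded image in $\GL(\overline V)$, where $\overline V$ is the quotient of $V_K$ by its radical. This image preserves an inner product $(\,,\,)$ on $\overline V$.

For $s\in K$, both $(\alpha_s,\cdot)$ and $B(\alpha_s,\cdot)$ vanish on the fixed hyperplane of $s$ in $\overline V$. Thus $(\alpha_s,\cdot)=c_sB(\alpha_s,\cdot)$ with $c_s=(\alpha_s,\alpha_s)>0$. By symmetry of the two forms, $c_s=c_t$ for adjacent $s,t$. So $B$ induces a positive multiple of $(\,,\,)$ on $\overline V$, contrary to the assumption on $K$.
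\end{proof}

\begin{proposition}\label{ss:test}
Let $K$ be indefinite and $s\in K$. There is a reflection $t\in W_K$ with the following property. If $r\in T$ and both $sr$ and $t\cdot(sr)t(sr)^{-1}$ have finite order, then $r=s$.
\end{proposition}

\begin{proof}
Let $F\subseteq\real$ be the number field generated by $B(\Pi_K,\Pi_K)$, and let $d$ be its degree. Put $\alpha=\alpha_s$. By \ref{ss:unbounded}, there is $\beta\in\Phi_K$ with $|B(\alpha,\beta)|>2^d$. We show that $t=s_\beta$ is as required.

Suppose that $r=s_\gamma\neq s$ satisfies the hypotheses. Put
\[a=2B(\alpha,\beta),\quad b=2B(\beta,\gamma),\quad c=2B(\alpha,\gamma),\quad e=2B(\beta,sr\beta).\]
These are integer polynomials in finitely many numbers $2\cos(\pi/m)$. So they are algebraic integers in a totally real number field $F'$ with $F\subseteq F'\subseteq\real$, and $a\in F$. From $e=2B(\beta-a\alpha,\beta-b\gamma)$ we get
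\begin{equation}\label{eq:square}
2-e=a^2+b^2-abc=\Bigl(b-\frac{ac}2\Bigr)^2+\frac{a^2(4-c^2)}4.
\end{equation}
By \ref{ss:facts}(a), every embedding $\tau\colon F'\to\real$ satisfies $|\tau(c)|<2$ and $|\tau(e)|\leq2$. Thus $0<\tau(4-c^2)\leq4$ for all $\tau$. For the $n=[F':F]$ embeddings which are the identity on $F$, \eqref{eq:square} gives $\tau(4-c^2)\leq16/a^2$. The norm of $4-c^2$ is a positive integer, so
\[1\leq(16/a^2)^n\,4^{(d-1)n}.\]
This says that $|a|\leq2^{d+1}$, contrary to the choice of $\beta$.
\end{proof}

\section{\v Cech-complete groups}

\subsection{}\label{ss:cech}
We use the following facts from \cite[\S3.9]{En}. A \v Cech-complete space is regular and Baire, and its open subspaces are \v Cech-complete. It has a sequence $(\mc A_n)_{n\in\Nat}$ of open covers with this property: a family of closed sets has a common point if it has the finite intersection property and, for each $n$, one of its sets is contained in a member of $\mc A_n$.

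Call a set \emph{$n$-small} if, for each $i\leq n$, its closure is contained in a member of $\mc A_i$. Every point has an $n$-small neighbourhood, and an ultrafilter which contains an $n$-small set for all large $n$ converges. If the space is non-empty and has no isolated points, a binary tree of open sets, $n$-small and with disjoint closures at level $n$, shows that it has at least $2^{\aleph_0}$ points.

The next lemma is a version of a well-known method for solving nested equations (see \cite{Hig}, \cite{Dud}, \cite{Sh2}).

\begin{lemma}\label{ss:solve}
Let $G$ be a \v Cech-complete group. For each $n\in\Nat$, let $\mc F_n$ be a set of continuous maps $G\to G$ such that $1$ lies in the closure of $\{f(1)\mid f\in\mc F_n\}$. Then there are $f_n\in\mc F_n$ and $x_n\in G$ with $x_n=f_n(x_{n+1})$ for all $n$.
\end{lemma}

\begin{proof}
We choose open neighbourhoods $U_n$ of $1$ and maps $f_n\in\mc F_n$ with $f_n(1)\in U_n$, in the order $U_0,f_0,U_1,f_1,\ldots$. Write $f_{m,n}=f_m\circ\cdots\circ f_{n-1}$ for $m\leq n$, with $f_{n,n}$ the identity. By continuity, $U_n$ can be chosen so that $f_{m,n}(U_n)$ is $n$-small for all $m\leq n$ and, if $n>0$, so that $f_{n-1}(U_n)\subseteq U_{n-1}$. The hypothesis then provides $f_n$.

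For $m\leq n\leq p$ we have $f_{m,p}(1)\in f_{m,n}(U_n)$. Fix a non-principal ultrafilter on $\Nat$. By \ref{ss:cech}, the sequence $(f_{m,p}(1))_{p\geq m}$ has a limit $x_m$ along it. Since $f_{m,p}(1)=f_m(f_{m+1,p}(1))$ for $p>m$, we obtain $x_m=f_m(x_{m+1})$.
\end{proof}

\begin{lemma}\label{ss:baire}
Let $X$ be a non-empty Baire space, and let $D$ be a map from $X$ to the finite subsets of a set $I$. Suppose that $\{x\mid i\in D(x)\}$ is open for each $i\in I$. Then $D$ is constant on some non-empty open set.
\end{lemma}

\begin{proof}
The sets $\{x\mid|D(x)|\leq n\}$ are closed and cover $X$, so $|D|$ is bounded on a non-empty open set $U$. Take $x\in U$ with $|D(x)|$ maximal. Then $D$ is constant on the open set $\{y\in U\mid D(y)\supseteq D(x)\}$.
\end{proof}

\section{Epimorphisms onto Coxeter groups}

In \ref{ss:parallel}--\ref{ss:locfin}, $G$ is a \v Cech-complete group and $\varphi\colon G\to W$ is a surjective homomorphism.

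\begin{proposition}\label{ss:parallel}
For each $t\in T$ there is a neighbourhood $U_t$ of $1$ in $G$ such that $t\cdot\varphi(y)t\varphi(y)^{-1}$ has finite order for all $y\in U_t$.
\end{proposition}

\begin{proof}
Since $\varphi$ is surjective and inner automorphisms of $G$ are continuous, we may assume that $t=s\in S$. Choose $\sigma\in G$ with $\varphi(\sigma)=s$. For $x\in G$, put
\[\rho(x)=\varphi(x)s\varphi(x)^{-1}\in T,\qquad c(x)=x\sigma x^{-1}\sigma^{-1}\in G.\]
The map $c$ is continuous, $c(1)=1$ and $\varphi(c(x))=\rho(x)s$. Suppose that $1$ lies in the closure of the set $Y$ of $y\in G$ for which $\rho(y)s$ has infinite order.

For $y\in Y$, let $k_y$ and $\Theta_y$ be given by \ref{ss:theta} with $r=\rho(y)$. Define a continuous map $f_y\colon G\to G$ by
\[f_y(x)=c(y)^{-43}c(x)^{k_y}.\]
Then $\rho(f_y(x))=\Theta_y(\rho(x))$ for all $x$, and $f_y(1)=c(y)^{-43}$ tends to $1$ as $y$ tends to $1$. By \ref{ss:solve}, there are $y_n\in Y$ and $x_n\in G$ with $x_n=f_{y_n}(x_{n+1})$. The reflections $t_n=\rho(x_n)$ then satisfy
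\[t_n=\Theta_{y_n}(t_{n+1})\qquad(n\in\Nat).\]
By \ref{ss:theta}(c), the order of each $t_{n+1}s$ is infinite or divides $12$. By \ref{ss:theta}(a)--(b), it follows that every $t_ns$ has infinite order. Now \ref{ss:theta}(a) and \eqref{eq:ht} give $\hgt(t_0)\geq2^n\hgt(t_n)\geq2^n$ for all $n$, which is absurd.
\end{proof}

We now treat the three cases of \ref{ss:types} in turn.

\begin{lemma}\label{ss:indef}
If $K\subseteq S$ is indefinite, the subgroup of all $y\in G$ such that $\varphi(y)$ fixes $V_K$ pointwise is open.
\end{lemma}

\begin{proof}
Let $s\in K$, let $\sigma\in\varphi^{-1}(s)$, and let $t$ be as in \ref{ss:test}. For $y$ sufficiently near $1$, we have $y\in U_s$ and $\sigma y\sigma^{-1}y^{-1}\in U_t$. The image of the latter element is $sr$, where $r=\varphi(y)s\varphi(y)^{-1}$. So $sr$ and $t\cdot(sr)t(sr)^{-1}$ have finite order, and $r=s$ by \ref{ss:test}. As $K$ is finite, $\varphi(y)$ centralizes $K$ for all $y$ near $1$. Now apply \ref{ss:facts}(c).
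\end{proof}

\begin{lemma}\label{ss:affine}
If $(W,S)$ is irreducible affine, then $\ker\varphi$ is open.
\end{lemma}

\begin{proof}
Realize $W$ as a cocompact reflection group of a Euclidean space. A non-trivial translation moves the mirror of some $s\in S$ to a distinct parallel hyperplane, and the product of the two corresponding reflections has infinite order. So the image of $U=\bigcap_{s\in S}U_s$ contains no non-trivial translation.

Choose $z_1,\ldots,z_m\in G$ whose images generate the translation lattice of $W$. For $y$ near $1$, the element $y$ and all the commutators $yz_iy^{-1}z_i^{-1}$ lie in $U$. The images of these commutators are translations, hence trivial. So $\varphi(y)$ has trivial linear part, and is itself a translation. Therefore $\varphi(y)=1$.
\end{proof}

In the locally finite case \ref{ss:parallel} is vacuous, and other equations are needed.

\begin{lemma}\label{ss:locfin}
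If $(W,S)$ is of type $A_\infty$, $A_{\infty,\infty}$, $B_\infty$ or $D_\infty$, then $\ker\varphi$ is open.
\end{lemma}

\begin{proof}
The closure $O$ of $\ker\varphi$ is a closed normal subgroup of countable index, so it is open by the Baire property. We must show that the normal subgroup $D=\varphi(O)$ of $W$ is trivial.

An element $u$ of the free product $W*\langle X\rangle$, with $\langle X\rangle$ infinite cyclic, defines a map $w\mapsto u(w)$ on $W$ by substitution for $X$. We claim that if $u_n(1)\in D$ for all $n\in\Nat$, then the system
\begin{equation}\label{eq:system}
w_n=u_n(w_{n+1})\qquad(n\in\Nat)
\end{equation}
has a solution in $D$. Lift the coefficients of $u_n$ to $G$ to get a continuous map $\tilde u_n\colon G\to G$. It preserves $O=\varphi^{-1}(D)$, since $O$ is normal and contains $\tilde u_n(1)$. As $\ker\varphi$ is dense in $O$, \ref{ss:solve} applies to the group $O$ and the sets of maps $\{x\mapsto z\tilde u_n(x)\mid z\in\ker\varphi\}$. Applying $\varphi$ to the resulting solution proves the claim.

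Suppose first that $W=\FSym(\Nat)$ and $D\neq1$. Then $D$ contains all even permutations. Put $K_n=\{0,\ldots,n+4\}$, and choose a $3$-cycle $c_n\in\Alt(K_n)$ which moves $n+4$. All $3$-cycles of $\Alt(K_n)$ are conjugate in that group. So by \ref{ss:interp} there is $v_n\in\Alt(K_n)*\langle X\rangle$ such that, for every $3$-cycle $t\in W$,
\[v_n(t)\,t\,v_n(t)^{-1}=\begin{cases}c_n&\text{if }t\in\Alt(K_n),\\ t&\text{otherwise.}\end{cases}\]
Take a solution of \eqref{eq:system} for $u_n(w)=v_n(wc_0w^{-1})w$, and put $t_n=w_nc_0w_n^{-1}$. For each $n$, either
\[t_{n+1}\in\Alt(K_n)\text{ and }t_n=c_n,\qquad\text{or}\qquad t_n=t_{n+1}\notin\Alt(K_n).\]
Choose $m$ with $t_0\in\Alt(K_m)$. These alternatives for $n=0,\ldots,m$ show successively that $t_1,\ldots,t_{m+1}$ lie in $\Alt(K_m)$. But for $n=m+1$ both alternatives give $t_{m+1}\notin\Alt(K_m)$, a contradiction.

Now suppose that $W=E\rtimes\FSym(\Nat)$ as in \ref{ss:types}, and write $E$ additively. By the case just treated, $\varphi^{-1}(E)$ is open and hence closed, so $D\subseteq E$. If $D$ contains a non-empty set $e$, then it contains $e+\tau e=\{i,j\}$, where $\tau$ is the transposition of some $i\in e$ and $j\notin e$. It then contains all two-element sets. Let $b_n$ be a $3$-cycle with support $\Omega_n=\{3n,3n+1,3n+2\}$. The claim gives a solution in $D$ of
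\[e_n=\{3n,3n+1\}+e_{n+1}+b_ne_{n+1}+b_n^2e_{n+1}\qquad(n\in\Nat).\]
The sets $e_n$ and $e_{n+1}$ agree outside $\Omega_n$, and $e_n\cap\Omega_n$ is $\{3n,3n+1\}$ or $\{3n+2\}$. So $e_0$ meets every $\Omega_n$, although it is finite. Hence $D$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
Composing $\varphi$ with the projection onto $\Winf$, we may assume for the first assertion that $\Wfin=1$. For $\beta\in\Phi$, let $G_\beta=\{g\in G\mid\varphi(g)\beta=\beta\}$. An element of $W$ acts on a simple root $\alpha_s$ through its projection to the irreducible component containing $s$. Applying \ref{ss:indef}, \ref{ss:affine} or \ref{ss:locfin} to the composite of $\varphi$ with that projection, we see that $G_{\alpha_s}$ is open. Every $G_\beta$ is conjugate in $G$ to some $G_{\alpha_s}$, and so is open too.

For $\beta\in\Phi_+$, the set $\{g\in G\mid\beta\in N(\varphi(g))\}$ is a union of cosets $G_\beta g$, hence open. By \ref{ss:baire}, the map $g\mapsto N(\varphi(g))$ is constant on a non-empty open set. Since $N(w)$ determines $w$, so is $\varphi$. Therefore $\ker\varphi$ is open.

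It remains to find a discontinuous epimorphism when $W=W_1\times W_2$ with $W_1$ finite and non-trivial. Give $W_1$ and $W_2$ the discrete topology, and let $G=W_1^{\Nat}\times W_2$. This group is locally compact and completely metrizable. Taking the limit along a non-principal ultrafilter in the first factor defines an epimorphism $G\to W$ whose kernel is a proper dense subgroup of $W_1^\Nat$. It is therefore discontinuous. \qed

\subsection{Proof of Theorem \ref{main}(b)--(d)}
Let $W$ carry a \v Cech-complete group topology. By (a) applied to the identity map, $\Wfin$ is open, so it is a Baire space. For $w\in\Wfin$, the set $D(w)=\{s\in S\mid ws\neq sw\}$ is finite. Centralizers are closed, so by \ref{ss:baire}, $D$ takes a constant value on a non-empty open set $U\subseteq\Wfin$. This value is contained in a union $J\subseteq S\cap\Wfin$ of finitely many connected components of the Coxeter graph. Then $U^{-1}U$ centralizes $S\setminus J$, so it is contained in $W_JZ(W)$, and this subgroup is open. The closed subgroup $Z(W)$ has finite index in it, so it is open as well. This proves (b).

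If the topology is not discrete, then $Z(W)$ is a \v Cech-complete space without isolated points, so $|Z(W)|\geq2^{\aleph_0}$ by \ref{ss:cech}. Conversely, an elementary abelian $2$-group of at least this size has a subgroup $C$ abstractly isomorphic to $(\Int/2\Int)^\Nat$. If $C$ is central in $W$, its compact metrizable topology extends to a group topology on $W$ in which $C$ is open. As a space, $W$ is then a topological sum of copies of $C$. This proves (c).

Let $S$ be uncountable and $W$ Polish. Then $|S|=|W|=2^{\aleph_0}$. By (b) and separability, $W/Z(W)$ is countable. This group is the restricted direct product of the groups $W_i/Z(W_i)$, where $W_i$ runs over the irreducible components. Each $Z(W_i)$ has order at most $2$, and $Z(W_i)=W_i$ only in type $A_1$. Hence each component is countable and only countably many are not of type $A_1$, as required.

Conversely, suppose $|S|=2^{\aleph_0}$ and the set $J$ of non-central elements of $S$ is countable. Comparing dimensions over $\Int/2\Int$ gives $W\cong W_J\times(\Int/2\Int)^\Nat$. With $W_J$ discrete, this is a closed subgroup of the symmetric group of the countable set $W_J\sqcup(\Nat\times\Int/2\Int)$. It is therefore Polish, and is the automorphism group of a countable structure. This proves (d). \qed

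\subsection{Proof of Theorem \ref{main}(e)}
Let $A$ be the Artin group of $(W,S)$, and suppose that a Polish group $G$ maps onto $A$. Since $A$ maps onto $W$, and open subgroups of $G$ have countable index, (a) shows that $\Winf$ is countable. In particular, every connected component of the Coxeter graph is countable.

Let $I$ be the set of these components. Sending each generator of $A$ to the component containing it defines an epimorphism from $A$ onto the free abelian group with basis $I$. By Dudley's theorem \cite{Dud}, the resulting homomorphism from $G$ has open kernel. So $I$ is countable, and hence so is $S$. \qed

\begin{example}
Let $W$ be the restricted direct product of $2^{\aleph_0}$ copies of one finite irreducible Coxeter group. In type $A_1$, $W$ has a compact Polish group topology. In type $B_2$ it has a non-discrete locally compact, completely metrizable group topology, but no Polish one. In type $A_2$ its only \v Cech-complete group topology is the discrete one, although it is the target of a discontinuous epimorphism from a locally compact group.
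\end{example}

\begin{question}
Surjectivity is used in \ref{ss:parallel} to lift a reflection to $G$, and our proof does not cover arbitrary homomorphisms. Does every homomorphism from a \v Cech-complete group to a Coxeter group send some open subgroup to a locally finite group? Similarly, Theorem \ref{main}(e) leaves open whether every \v Cech-complete group topology on an Artin group is discrete.
\end{question}

\appendix
\section{Interpolation in alternating groups}

The following is a variant of the theorem of Maurer and Rhodes \cite{MR} that every function on a finite non-abelian simple group is given by a word with coefficients.

\begin{lemma}\label{ss:interp}
Let $K\subseteq\Nat$ be finite with $|K|\geq5$, and let $\mc C$ be the set of all $3$-cycles in $\FSym(\Nat)$. Let $f\colon\mc C\to\Alt(K)$ be any function with $f(t)=1$ for $t\notin\Alt(K)$. Then there is $v\in\Alt(K)*\langle X\rangle$ with $v(t)=f(t)$ for all $t\in\mc C$.
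\end{lemma}

\begin{proof}
Put $P=\Alt(K)*\langle X\rangle$. For $t\in\mc C$, let $M_t$ be the kernel of the homomorphism $v\mapsto v(t)$ from $P$ to $\FSym(\Nat)$. Conjugating $t$ by a permutation which fixes $K$ pointwise does not change $M_t$, so there are only finitely many distinct subgroups $M_t$.

Fix $t\in\mc C\cap\Alt(K)$, so that $P/M_t\cong\Alt(K)$. We claim that $M_{t'}\not\subseteq M_t$ for all $t'\neq t$ in $\mc C$. Otherwise there is a homomorphism $\langle\Alt(K),t'\rangle\to\Alt(K)$ which is the identity on $\Alt(K)$ and sends $t'$ to $t$. This is impossible if $\supp t'\subseteq K$. If $\supp t'$ is disjoint from $K$, it would make $t$ central in $\Alt(K)$. In the remaining case the domain is $\Alt(K\cup\supp t')$, which is simple and larger than $\Alt(K)$. This proves the claim.

By simplicity, each $M_{t'}$ with $t'\neq t$ maps onto $P/M_t$. The intersection of these finitely many normal subgroups contains their iterated commutator, so it also maps onto the perfect group $P/M_t$. Hence there is $v_t\in P$ with $v_t(t)=f(t)$ and $v_t(t')=1$ for all $t'\neq t$. The product of the $v_t$ over $t\in\mc C\cap\Alt(K)$ is the required word.
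\end{proof}

\end{document}
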